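# Two-body momentum correlations in a one-dimensional Bose liquid at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-body momentum correlation function of a uniform one-dimensional Bose gas at low temperature, for every Luttinger parameter $K>1/2$ and with both thermal and quantum phase fluctuations included. We show that the two-body density matrix of the Luttinger liquid is the sum of two operators, each diagonal in the scattering states of a two-particle Calogero–Sutherland Hamiltonian. The correlation between any two momenta then reduces to one quadrature of known functions, which are gamma functions when the momenta are equal. The quasicondensate formula of Bouchoule, Arzamasovs, Kheruntsyan and Gangardt is the limit $K\to\infty$. We obtain in closed form (i) the zero-momentum anticorrelation of the Tonks–Girardeau gas and (ii) a quantum reduction of bunching, present at every finite $K$, whose sign is opposite to the quasicondensate prediction.

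## I. Introduction

Shot-to-shot fluctuations of a momentum distribution reveal correlations that its average does not show [1]. The simplest such observable is the covariance $\mathcal G(k,k')=\langle\delta\hat n_k\,\delta\hat n_{k'}\rangle$ of the mode populations. For a uniform one-dimensional (1D) Bose gas whose length $L$ greatly exceeds the phase correlation length $l_\phi=\hbar^2\rho/mk_BT$, it has the form [2]

$$\mathcal G(k,k')=\big(\langle\hat n_k\rangle+\langle\hat n_k\rangle^2\big)\delta_{k,k'}+\widetilde{\mathcal G}(k,k').\tag{1}$$

The regular part $\widetilde{\mathcal G}$ is due to interactions. Bouchoule, Arzamasovs, Kheruntsyan and Gangardt [2] calculated it for a weakly interacting quasicondensate, neglecting vacuum fluctuations. With $q=2l_\phi k$ and $q'=2l_\phi k'$, they found $\widetilde{\mathcal G}=(l_\phi/L)(\rho l_\phi)^2\mathcal F(q,q')$, where

$$\mathcal F=\frac{256\,[(q^2+3qq'+q'^2)qq'-2(q^2-qq'+q'^2)-7]}{(q^2+1)^2(q'^2+1)^2[(q+q')^2+16]}.\tag{2}$$

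They left strong interactions as an open problem. Fang *et al.* [3] observed the predicted anticorrelations and proposed the fermionized regime as the next case to study.

Less is known once quantum fluctuations matter. Mathey, Vishwanath and Altman [4] expressed the noise correlations of Luttinger liquids as threefold integrals and identified their power-law singularities. The counting statistics of $\hat n_k$ have been studied by bosonization [5] and in the Tonks–Girardeau ground state [6], where the covariance was obtained analytically at leading order and numerically beyond it. The real-space two-particle density matrix of a fermionic Luttinger liquid was analyzed recently [7]. To our knowledge, no analytic counterpart of Eq. (2) has been found at finite $K$.

Here we derive one, Eqs. (17)–(19), valid from the quasicondensate to the Tonks–Girardeau gas and beyond. Two known results serve as tools: the product formula for Jacobi functions [8], and the fact that a regular relative of our kernel is the Baxter operator of the hyperbolic Calogero–Sutherland model [9,10]. The physical kernel is singular and is not diagonal in that operator's eigenbasis. The new step is to show that a second Calogero–Sutherland basis accounts exactly for the difference.

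Section II sets up the problem, and Sec. III gives the spectral form of the two-body density matrix. Section IV derives the momentum correlations, whose limits are examined in Sec. V. Sections VI and VII contain experimental remarks and a summary.

## II. Generalities

Let $v$ be the sound velocity. For $k_BT\ll mv^2$ and $|k|\ll mv/\hbar$, the gas is a Luttinger liquid with parameter $K=\pi\hbar\rho/mv$ [11,12]. Contact repulsion gives $K\ge1$, with $K=1$ for the Tonks–Girardeau gas. We define

$$\nu=\frac1{2K},\qquad c=\cos\pi\nu,\qquad \ell=\frac{\hbar v}{2\pi k_BT}=\nu\,l_\phi ,$$

and allow any $0<\nu<1$. With $x_i=z_i/\ell$ and $S_{ij}=|2\sinh[(x_i-x_j)/2]|$, the correlators of the infinite system are [12]

$$\langle\hat\psi^\dagger_1\hat\psi_2\rangle=\frac{\rho_*}{S_{12}^{\nu}},\qquad
\langle\hat\psi^\dagger_1\hat\psi^\dagger_3\hat\psi_4\hat\psi_2\rangle=\rho_*^2\left[\frac{S_{13}S_{24}}{S_{12}S_{34}S_{14}S_{23}}\right]^{\nu}.\tag{3}$$

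The amplitude $\rho_*$ is nonuniversal and tends to $\rho$ at weak coupling. Equation (3) is our only physical approximation. Reference [2] makes the further replacement $S_{ij}\to e^{|x_i-x_j|/2}$, which we avoid.

In terms of $\kappa=k\ell$, we write $\langle\hat n_k\rangle=\rho_*\ell\,n(\kappa)$ and $\widetilde{\mathcal G}=\rho_*^2\ell^3\Phi(\kappa,\kappa')/L$. The normalized correlation is independent of $\rho_*$:

$$\tilde g^{(2)}(k,k')\equiv\frac{\widetilde{\mathcal G}(k,k')}{\langle\hat n_k\rangle\langle\hat n_{k'}\rangle}=\frac{l_\phi}{L}\,f,\qquad f=\frac{\nu\,\Phi(\kappa,\kappa')}{n(\kappa)n(\kappa')}.\tag{4}$$

The momentum distribution follows from Euler's beta integral:

$$h(\kappa)\equiv\int_0^\infty\frac{e^{i\kappa r}\,dr}{[2\sinh(r/2)]^{\nu}}=w(\kappa)\sin\pi\!\left(\tfrac\nu2+i\kappa\right),\qquad w(\kappa)=\frac{\Gamma(1-\nu)}{\pi}\left|\Gamma\!\left(\tfrac\nu2+i\kappa\right)\right|^2.\tag{5}$$

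Thus $n(\kappa)=2\,\mathrm{Re}\,h=2w(\kappa)\sin(\pi\nu/2)\cosh\pi\kappa$.

The function $\Phi$ is the Fourier transform of the four-point function (3) minus its two Wick pairings. We use the pair coordinates

$$y=\tfrac12(x_1-x_3),\qquad y'=\tfrac12(x_2-x_4),\qquad b=\tfrac12(x_1+x_3-x_2-x_4),$$

and the momenta $P=\kappa+\kappa'$ and $D=|\kappa-\kappa'|$. The Jacobian is $4$, and the correlators are even in each of $y$, $y'$ and $b$. Therefore

$$\Phi=16\int_{-\infty}^{\infty}\!db\,\cos Pb\iint_0^\infty\!dy\,dy'\,\cos Dy\,\cos Dy'\;(W-W_0),\tag{6}$$

where

$$W=(\sinh y\sinh y')^{\nu}|\Delta|^{-\nu},\qquad W_0=V(y-y',b)+V(y+y',b),$$

$$\Delta=[\cosh(y+y')-\cosh b]\,[\cosh b-\cosh(y-y')],\qquad V(a,b)=|2\cosh a-2\cosh b|^{-\nu}.$$

One bound controls the convergence of these integrals. Let $M_1\le M_2$ be the two numbers $|2\cosh(y\pm y')-2\cosh b|$. Then $4\sinh y\sinh y'$ lies between $M_2-M_1$ and $M_2+M_1$. Using $(M_1+M_2)^\nu\le M_1^\nu+M_2^\nu$ and $(1-M_1/M_2)^\nu\ge1-M_1/M_2$, we obtain

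$$0\le W_0-W\le2M_2^{-\nu}\le2\,(S_{12}S_{23}S_{34}S_{41})^{-\nu/2}.\tag{7}$$

The last expression is a closed chain of four functions that are both integrable and square integrable. Hence Eq. (6) converges absolutely and is continuous in $\kappa$, $\kappa'$ and $\nu$. It also follows that $\Phi(0,0)<0$ and $|\Phi|\le|\Phi(0,0)|$.

Finally, $\int db\int_0^\infty dy'\,W\le\iint V\,da\,db=n(0)^2/2$. After the $b$ integration, $W$ and $W_0$ therefore define bounded operators on the half-line $y>0$.

## III. Two-body density matrix

### A. Calogero–Sutherland states

For $\lambda>0$, consider the Hamiltonian

$$H_\lambda=-\frac{d^2}{dy^2}+\frac{\lambda(\lambda-1)}{\sinh^2y},\qquad y>0,\tag{8}$$

with wave functions behaving as $y^\lambda$ at the origin. The operators $H_\nu$ and $H_{1-\nu}$ have the same potential and differ only in this boundary condition. The eigenfunction of energy $s^2$ is

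$$\varphi_{\lambda,s}=\frac{\sqrt\pi\,|\Gamma(\lambda+is)|}{2^{\lambda}\,\Gamma(\lambda+\frac12)\,|\Gamma(is)|}\,\sinh^\lambda\! y\;F_{\lambda,s}(y),\qquad
F_{\lambda,s}={}_2F_1\!\left(\tfrac{\lambda+is}2,\tfrac{\lambda-is}2;\lambda+\tfrac12;-\sinh^2y\right).\tag{9}$$

We use three standard properties of these Jacobi functions [8].

First, the $\varphi_{\lambda,s}$ with $s>0$ are orthonormal and complete with measure $(2/\pi)\,ds$.

Second, they have the form

$$\varphi_{\lambda,s}=\mathrm{Re}\left[e^{i\delta_\lambda+isy}(1-e^{-2y})^\lambda\,{}_2F_1(\lambda,\lambda-is;1-is;e^{-2y})\right],\qquad \delta_\lambda(s)=\arg\frac{\Gamma(is)}{\Gamma(\lambda+is)}.\tag{10}$$

In particular, $\varphi_{\lambda,s}\to\cos(sy+\delta_\lambda)$ at large $y$.

Third, they obey the product formula

$$F_{\lambda,s}(y)F_{\lambda,s}(b)=c_\lambda\int_0^\pi F_{\lambda,s}(y')\sin^{2\lambda-1}\!\theta\,d\theta,\qquad c_\lambda=\frac{\Gamma(\lambda+\frac12)}{\sqrt\pi\,\Gamma(\lambda)},\tag{11}$$

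where $\cosh y'=\cosh y\cosh b+\sinh y\sinh b\cos\theta$.

### B. Decomposition into two branches

Take $b>0$. The quadrant $y,y'>0$ splits into three regions:

$$\text{I: } b<|y-y'|,\qquad \text{II: } |y-y'|<b<y+y',\qquad \text{III: } b>y+y'.$$

The function $\Delta$ is positive only in region II, where creation and annihilation operators alternate along the line. It is symmetric in all three arguments, since

$$\Delta=1-\cosh^2y-\cosh^2y'-\cosh^2b+2\cosh y\cosh y'\cosh b.$$

In the variables of Eq. (11), $\Delta=(\sinh y\sinh b\sin\theta)^2$.

Define $B_\lambda(y,y';b)=(\sinh y\sinh y')^{1-\lambda}\Delta^{\lambda-1}$ in region II and $B_\lambda=0$ elsewhere. Changing variables from $\theta$ to $y'$ turns Eq. (11) into

$$\int_0^\infty B_\lambda(y,y';b)\,\varphi_{\lambda,s}(y')\,dy'=c_\lambda^{-1}\sinh^{2\lambda-1}\!b\;F_{\lambda,s}(b)\,\varphi_{\lambda,s}(y).\tag{12}$$

The restriction of $W$ to region II is exactly $B_{1-\nu}$. This part of the density matrix is thus diagonal in the eigenbasis of $H_{1-\nu}$.

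Next, for complex $\zeta\notin[1,\infty)$, Euler's integral in the variable $\cosh t$ gives

$$A_\zeta\equiv\frac{(\sinh y\sinh y')^\nu}{[\cosh(y+y')-\zeta]^\nu\,[\cosh(y-y')-\zeta]^\nu}
=c_\nu\int_0^\infty\frac{\sinh t\;B_\nu(y,y';t)}{(\cosh t-\zeta)^{2\nu}}\,dt.\tag{13}$$

By Eq. (12), $\varphi_{\nu,s}$ is an eigenfunction of $A_\zeta$. The integrations may be interchanged because $|F_{\nu,s}(t)|\le F_{\nu,0}(t)=O(te^{-\nu t})$. For $\zeta\le-1$, $A_\zeta$ is the Baxter kernel of Refs. [9,10].

Now let $\zeta\to\cosh b+i0$. Since $|A_\zeta|\le W\le W_0$, the eigenvalue equation survives the limit by dominated convergence. In regions I, II and III, the limiting kernel equals $W$ times $1$, $e^{i\pi\nu}$ and $e^{2i\pi\nu}$, respectively. Hence $\mathrm{Re}(e^{-i\pi\nu}A)$ equals $W$ times $c$, $1$ and $c$. For $\nu\ne1/2$ this gives the pointwise identity

$$W=\frac1c\,\mathrm{Re}\!\left[e^{-i\pi\nu}A_{\cosh b+i0}\right]+\Big(1-\frac1c\Big)B_{1-\nu}.\tag{14}$$

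The first term is diagonal in the eigenbasis of $H_\nu$, and the second in that of $H_{1-\nu}$.

To find the eigenvalues, let $y\to\infty$ in the eigenvalue equations at fixed $a=y-y'$. Then $W\to V(a,b)$, and $W$ is bounded by a constant times $V(a,b)$ once $y>b+1$. Region III recedes, and the eigenfunctions become cosines. Each eigenvalue is therefore the cosine transform of $V$ in $a$, with weights read off from Eq. (14):

- for $\lambda=\nu$, weight $1$ on $|a|>|b|$ and $1/c$ on $|a|<|b|$;
- for $\lambda=1-\nu$, weight $0$ on $|a|>|b|$ and $1-1/c$ on $|a|<|b|$.

We now also integrate over $b$ against $\cos Pb$. In the variables $b\pm a$, the function $V$ factorizes and the two domains become pairs of quadrants. Put $\kappa_\pm=(P\pm s)/2$ and $\Omega(s)=w(\kappa_+)w(\kappa_-)$. By Eq. (5), the two domains contribute

$$|a|<|b|:\quad \mathrm{Re}[h(\kappa_+)h(\kappa_-)]=\tfrac12\Omega\,(\cosh\pi s-c\cosh\pi P),$$

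$$|a|>|b|:\quad \mathrm{Re}[h(\kappa_+)h^*(\kappa_-)]=\tfrac12\Omega\,(\cosh\pi P-c\cosh\pi s).$$

Completeness then gives the two-body density matrix at total momentum $P$, as an operator identity:

$$\int_{-\infty}^\infty db\,\cos Pb\;W=\sum_{\lambda=\nu,\,1-\nu}\frac2\pi\int_0^\infty ds\,\Lambda_\lambda(s)\,\varphi_{\lambda,s}(y)\,\varphi_{\lambda,s}(y'),\tag{15}$$

$$\Lambda_\nu=\frac{1-c^2}{2c}\,\Omega(s)\cosh\pi s,\qquad
\Lambda_{1-\nu}=-\frac{1-c}{2c}\,\Omega(s)\,(\cosh\pi s-c\cosh\pi P).\tag{16}$$

The two eigenvalues add up to $\Lambda=\frac12n(\kappa_+)n(\kappa_-)$. This is the eigenvalue of the Wick kernel $W_0$ on $\cos sy$. Thus $W_0$ is given by the same Eq. (15) with every $\varphi_{\lambda,s}$ replaced by $\cos sy$. The regular part of $\mathcal G$ measures only the difference between scattering states and plane waves.

## IV. Momentum correlations at arbitrary $K$

### A. General momenta

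We insert Eq. (15) into Eq. (6). The overlap of $\varphi_{\lambda,s}$ with $\cos Dy$ is singular at $s=D$, and Appendix A treats this singularity. The outcome is our main result:

$$\boxed{\;\Phi(\kappa,\kappa')=16\,\big\{X_\nu[\Lambda_\nu]+X_{1-\nu}[\Lambda_{1-\nu}]\big\}\;}\tag{17}$$

where, for an even function $\Lambda$,

$$X_\lambda[\Lambda]=\frac2\pi\,\mathrm{P}\!\!\int_0^\infty[\Lambda(s)-\Lambda(D)]\,U_\lambda(s,D)^2\,ds-\frac14\,\Lambda'(D)\sin2\delta_\lambda(D).\tag{18}$$

Here $\mathrm P\!\int$ is a principal value at $s=D$, and

$$U_\lambda(s,D)=\lim_{\epsilon\to0}\int_0^\infty e^{-\epsilon y}\varphi_{\lambda,s}(y)\cos Dy\,dy .$$

Integrating the hypergeometric series in Eq. (10) term by term gives $U_\lambda=\mathrm{Re}[e^{i\delta_\lambda(s)}J_\lambda]$, with

$$J_\lambda=\frac14\sum_\pm \mathrm B(\alpha_\pm,1+\lambda)\;{}_3F_2\!\left(\begin{matrix}\lambda,\ \lambda-is,\ \alpha_\pm\\ 1-is,\ 1+\lambda+\alpha_\pm\end{matrix};1\right),\qquad \alpha_\pm=-\frac i2(s\pm D).\tag{19}$$

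In Eq. (19), $\mathrm B$ is the beta function. The series converge absolutely, their $j$th terms being of order $j^{\lambda-3}$. Euler's transformation of Eq. (10) shows that $J_\lambda=J_{1-\lambda}$, so both branches involve the same function.

At the Tonks–Girardeau point, $c=0$ and the two branches coincide, so the poles in Eq. (16) cancel. Write $\Lambda_{1-\nu}=-M/c$ and $\Lambda_\nu=\Lambda+M/c$. Continuity in $\nu$ then gives

$$\Phi\big|_{K=1}=16\Big\{X_\lambda[\Lambda]-\frac2\pi\,\partial_\lambda X_\lambda[M]\Big\}_{\lambda=1/2},\qquad M=\tfrac12\Omega(s)\cosh\pi s .\tag{20}$$

### B. Equal momenta

For $D=0$ the overlap reduces to gamma functions. With $t=\sinh^2y$, Euler's transformation reads

$$F_{\lambda,s}=\sqrt{1+t}\;{}_2F_1\!\left(\tfrac{\lambda+1+is}2,\tfrac{\lambda+1-is}2;\lambda+\tfrac12;-t\right).$$

The square root cancels the one in $dy=dt/[2\sqrt{t(1+t)}]$. What remains is the Mellin transform of a Gauss function at the point $(\lambda+1)/2$. After using the duplication formula, we find

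$$U_\lambda(s,0)^2=\frac{\pi\gamma_\lambda^2}{2s}\coth\frac{\pi s}2\left|\frac{\Gamma(\frac{\lambda+is}2)}{\Gamma(\frac{\lambda+1+is}2)}\right|^2,\qquad\gamma_\lambda=\frac{\Gamma(\frac{\lambda+1}2)}{\Gamma(\frac\lambda2)}.\tag{21}$$

Let $C=\cosh\pi s$ and $E=\cosh2\pi\kappa$. The reflection formula gives

$$\frac{U_{1-\nu}^2}{U_\nu^2}=\frac{(1+c)(C-c)}{(1-c)(C+c)}.$$

When the two branches are added, the factor $1/c$ cancels identically:

$$\Phi(\kappa,\kappa)=\frac{16(1+c)}{\pi}\int_0^\infty\!ds\,\frac{U_\nu(s,0)^2}{C+c}\Big\{\Omega(s)\big[C(2-c-C)+E(C-c)\big]-\Omega(0)\big[2-c-C+E(C-c)\big]\Big\}.\tag{22}$$

Here $\Omega(s)=w(\kappa+s/2)\,w(\kappa-s/2)$. Equation (22) is an ordinary convergent integral for all $K>1/2$, including $K=1$.

For equal momenta, Eq. (6) is a hyperbolic relative of the four-charge Coulomb gas on a circle, for which exact results are known [13,14]. The formula for unequal momenta does not follow from those results.

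## V. From the quasicondensate to the Tonks–Girardeau gas

### A. Weak interactions

For $\nu\to0$ at fixed $q=2\kappa/\nu$, the branch $\lambda=1-\nu$ is suppressed by $\nu^2$. The other branch reduces to scattering from a contact potential. Appendix B evaluates Eq. (18) by residues in this limit and finds

$$\nu^3\Phi\to\mathcal F(q,q')$$

for all $q$ and $q'$. This reproduces Eq. (2), including its normalization.

The same appendix gives the first quantum correction to the central anticorrelation:

$$f(0,0)=-7+\frac{\pi^2}{6K^2}+O(K^{-3}).\tag{23}$$

Both branches contribute at this order. A direct real-space expansion gives the same coefficient, which checks the decomposition (15) independently.

### B. Tonks–Girardeau gas

At $K=1$ the central value can be found in closed form (Appendix C):

$$f(0,0)=-4\ln2-\frac{2\pi}3\simeq-4.87 .\tag{24}$$

In units of $l_\phi/L$, the anticorrelation of impenetrable bosons is thus about 70% of that in a quasicondensate.

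### C. Quantum regime

For $\kappa\gg1$, vacuum fluctuations dominate. We set $D=0$ and $s=2\kappa x$, and let $\kappa\to\infty$ at fixed $K$. Stirling's formula gives $U_\lambda^2\to\pi\gamma_\lambda^2/s^2$. With $Z=\Gamma(1-\nu)^2\kappa^{2\nu-2}|1-x^2|^{\nu-1}$, it also gives

$$\frac{(\Lambda_\nu,\ \Lambda_{1-\nu})}{Z}\to
\begin{cases}\big(0,\ 1-c\big), & x<1,\\[2pt] \big(\frac{1-c^2}{c},\ -\frac{1-c}{c}\big), & x>1.\end{cases}$$

The limit can be taken under the integral. Near $x=1$, the quantity $w(u)e^{\pi|u|}$ is bounded by a constant times $|u|^{\nu-1}$. Near $x=0$, the subtraction in Eq. (18) keeps the integrand bounded and produces a Hadamard finite part.

Two beta integrals are needed:

$$I=\int_1^\infty\frac{(x^2-1)^{\nu-1}}{x^2}\,dx=\frac{\Gamma(\nu)\Gamma(\frac32-\nu)}{\sqrt\pi},\qquad
\mathrm{f.p.}\!\int_0^1\frac{(1-x^2)^{\nu-1}}{x^2}\,dx=cI .$$

Since $\gamma_{1-\nu}^2=\gamma_\nu^2(1+c)/(1-c)$, the branches add up to

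$$\Phi(\kappa,\kappa)\simeq-16\,\gamma_\nu^2\,I\,\sin^2\!\pi\nu\;\Gamma(1-\nu)^2\,\kappa^{2\nu-3}.$$

The case $\nu=1/2$ follows in the same way from Eq. (22). Dividing by $n^2\simeq4\sin^2(\pi\nu/2)\,\Gamma(1-\nu)^2\kappa^{2\nu-2}$ removes the temperature:

$$g^{(2)}(k,k)=2+\tilde g^{(2)}(k,k)\simeq2-\frac{\mathcal A(K)}{|k|L},\qquad
\mathcal A=\frac{16}{\sqrt\pi}\cos^2\!\frac{\pi\nu}2\;\gamma_\nu^2\,\Gamma(\nu)\,\Gamma\!\left(\tfrac32-\nu\right).\tag{25}$$

This holds for $1/\ell\ll|k|\ll mv/\hbar$. The amplitude is positive for every $K>1/2$. It behaves as $\pi/K$ at weak coupling and equals $8[\Gamma(3/4)/\Gamma(1/4)]^2\simeq0.914$ at $K=1$. A correction of order $1/|k|$ was anticipated for the Tonks–Girardeau ring in Ref. [6], but its coefficient was not determined.

Equation (25) differs qualitatively from Eq. (2), which predicts $\mathcal F(q,q)>0$ for all $q^2>7/5$. At any finite $K$, the equal-momentum correlation is instead negative at large $\kappa$. At weak coupling it therefore changes sign at least twice: it is negative at the origin, positive in a thermal window, and negative again in the quantum regime.

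## VI. Experimental considerations

Consider detection bins of width $\Delta_k$, with $1/L\ll\Delta_k\ll1/l_\phi$. The relation of Ref. [2] between bin populations and $f$ carries over, with $f$ now given by Eqs. (4) and (17). For two different bins,

$$\frac{\langle\delta N_k\,\delta N_{k'}\rangle}{\langle N_k\rangle\langle N_{k'}\rangle}=\frac{l_\phi}{L}\,f .$$

The right-hand side is fixed by $\rho$, $T$, $K$ and $L$, with no nonuniversal amplitude. For trapped gases, $\rho_*^2\ell^3\Phi$ replaces $\rho^2l_\phi^3\mathcal F$ in the local-density expression of Ref. [3], wherever the gas is locally a Luttinger liquid.

Our formulas do not describe momenta of order $mv/\hbar$ or the contact tail beyond them. Nor do they describe the high-temperature crossover to the ideal gas, where density fluctuations matter.

## VII. Summary

We have obtained the regular part of the two-body momentum correlations of a thermal Bose liquid for all $K>1/2$, exactly within Luttinger liquid theory. This settles, at low temperature and small momenta, the strongly interacting case left open in Ref. [2], and it contains the quasicondensate formula as a limit. The solution rests on the two-branch spectral representation (15), which describes the whole two-body density matrix. It would be interesting to extend that representation to finite rings and to higher-order correlations.

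## Appendix A: Removing the regulator

Let $\chi_\epsilon=e^{-\epsilon y}\cos Dy$, and let $U_{\lambda,\epsilon}(s)$ be its overlap with $\varphi_{\lambda,s}$. The label $\lambda=0$ denotes $\cos sy$. By Eq. (7), we may replace both cosines in Eq. (6) by $\chi_\epsilon$ and take $\epsilon\to0$ at the end. Equation (15) then yields Eq. (17) with

$$X_\lambda[\Lambda]=\lim_{\epsilon\to0}\frac2\pi\int_0^\infty[\Lambda(s)-\Lambda(D)]\,\big(U_{\lambda,\epsilon}^2-U_{0,\epsilon}^2\big)\,ds.\tag{A1}$$

Subtracting the constant $\Lambda(D)$ changes nothing, because both squares integrate to $\frac\pi2\|\chi_\epsilon\|^2$.

*Away from $s=D$.* Split $\chi_\epsilon$ smoothly into a compactly supported part and a remainder $\tilde\chi_\epsilon$ that vanishes near $y=0$. The first part converges in $L^2$. So does $(H_\lambda-D^2)\tilde\chi_\epsilon$, since the terms produced by differentiating $e^{-\epsilon y}$ have norm $O(\sqrt\epsilon)$. Hence $U_{\lambda,\epsilon}\to U_\lambda$ in $L^2$ outside any neighborhood of $D$, and $U_{0,\epsilon}\to0$ there. As $\Lambda$ is bounded, this also controls large $s$.

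*Near $s=D>0$.* Put $u=s-D$. Equation (10) gives

$$U_{\lambda,\epsilon}=\frac{\epsilon\cos\delta_\lambda-u\sin\delta_\lambda}{2(\epsilon^2+u^2)}+R_\epsilon(s),$$

where $R_\epsilon$ converges uniformly. We square this and multiply by $\Lambda(s)-\Lambda(D)=\Lambda'(D)u+O(u^2)$. Terms containing $R_\epsilon$ are bounded and converge pointwise. The remaining terms are governed by

$$\frac{u^3}{(\epsilon^2+u^2)^2}\to\mathrm P\frac1u,\qquad \frac{\epsilon u^2}{(\epsilon^2+u^2)^2}\to\frac\pi2\,\delta(u),\qquad \frac{\epsilon^2u}{(\epsilon^2+u^2)^2}\to0 .$$

The first limit gives the principal value in Eq. (18). The second gives $-\frac14\Lambda'(D)\sin2\delta_\lambda(D)$. The plane-wave term has $\delta_0=0$ and contributes nothing.

*The case $D=0$.* Here $\Lambda(s)-\Lambda(0)=O(s^2)$, while $U_{\lambda,\epsilon}=O(1/s)$ uniformly in $\epsilon$. The integrand is bounded near $s=0$, and Eq. (18) holds as an ordinary integral without its last term.

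## Appendix B: Quasicondensate limit

In this paragraph we measure $s$, $P$ and $D$ in units of $\nu/2$, so that $P=q+q'$ and $D=|q-q'|$. Write $\sigma=s^2$, $d=D^2$ and

$$N(\sigma)=[\sigma+(2+iP)^2]\,[\sigma+(2-iP)^2].$$

As $\nu\to0$, Eqs. (10), (16) and (19) give

$$\Lambda_\nu\to\Big(\frac2\nu\Big)^2\frac{32}{N(\sigma)},\qquad\tan\delta_\nu\to-\frac2s,\qquad U_\nu^2\to\Big(\frac2\nu\Big)^2\frac{4\sigma}{(\sigma+4)(\sigma-d)^2}.$$

Hence $\nu^3\Phi\to128\bar X$. With $N_d=N(d)=16(1+q^2)(1+q'^2)$,

$$\bar X=-\frac{128}{\pi N_d}\,\mathrm P\!\!\int_{-\infty}^\infty\frac{\sigma\,(\sigma+d+8-2P^2)\,ds}{(\sigma+4)(\sigma-d)N(\sigma)}-\frac{128\,d\,(d+4-P^2)}{(d+4)N_d^2}.$$

In a partial-fraction expansion in $\sigma$, the pole at $\sigma=d$ has zero principal value. The poles at $\sigma=-4$ and $\sigma=-(2\pm iP)^2$ give the integral as

$$-\frac{\pi}{16+P^2}\left[\frac4{d+4}+\frac14+\frac{4(d-12-3P^2)}{N_d}\right].$$

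Using $N_d=(d+4)(d+4-2P^2)+P^2(16+P^2)$, we obtain

$$\bar X=\frac{128}{N_d^2}\left[\frac{N_d/4+8d-32-20P^2}{16+P^2}+P^2-d\right].$$

Substituting $P^2=(q+q')^2$ and $d=(q-q')^2$ shows that $128\bar X$ is exactly Eq. (2).

For Eq. (23), we return to the original units and put $\kappa=0$ and $s=\nu t$ in Eq. (22). With $\eta=\pi^2\nu^2$, to first order in $\eta$,

$$\nu^2U_\nu^2=\frac{1+\eta t^2/6}{t^2(1+t^2)},\qquad\frac{\Omega(s)}{\Omega(0)}=\frac{1-\eta t^2/12}{(1+t^2)^2},\qquad\frac{1+c}{C+c}=1-\frac{\eta t^2}4 .$$

The two square brackets in Eq. (22) become $2(1-c)[1+\eta t^2(1-t^2)/4]$ and $2(1-c)$. Since $n(0)^2=2(1-c)\Omega(0)$,

$$f(0,0)\simeq\frac{16}\pi\int_0^\infty\frac{-(2+t^2)+\eta\,(t^4-t^2+2)/12}{(1+t^2)^3}\,dt=-7+\frac{2\eta}3 .$$

The region $t\sim1/\nu$ contributes only at order $\nu^3$.

As a check, write $S_{ij}^{\nu}=e^{\nu|x|/2}(1-e^{-|x|})^{\nu}$ with $x=x_i-x_j$. On scales $x\sim1/\nu$, the last factor acts as $1-(\pi^2\nu/3)\delta(x)$. In the connected function only the contact terms of the pairs 13 and 24 survive. They give $\Phi(0,0)\simeq-112/\nu^3-8\pi^2/\nu$. Together with $n(0)\simeq(4/\nu)(1+\eta/12)$, this reproduces Eq. (23).

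## Appendix C: Tonks–Girardeau limit

Set $\nu=1/2$ and $P=D=0$. We use $a=|y-y'|$, $R=y+y'$ and $|b|$ as coordinates. With $t_a=2\cosh a$, and similarly for $R$ and $b$,

$$W=\frac{|t_a-t_R|}{\sqrt{|(t_a-t_R)(t_a-t_b)(t_R-t_b)|}} .$$

The denominator and the measure are symmetric under permutations of the three coordinates. The largest difference equals the sum of the other two. After symmetrization, region II therefore supplies exactly half of $W$. Likewise, half of $W_0$ is supplied by keeping each term $V(a,b)$ only for $|b|>|a|$. The difference of these halves is absolutely integrable, so $\Phi(0,0)$ is twice its integral.

Let $\mathbf K(x)$ be the complete elliptic integral with parameter $x$. In the variable $\cosh b$, the integral over region II is

$$\int_{\rm II}W\,db=Q(\tau)\equiv2\,\mathrm{sech}\tfrac\tau2\;\mathbf K\!\left(\mathrm{sech}^2\tfrac\tau2\right),\qquad\tau=\ln\frac{\sinh y}{\sinh y'} .$$

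Letting $y,y'\to\infty$ shows that the corresponding Wick part is $Q(y-y')+Q(y+y')$. It also shows that $\int Q\,d\tau=h(0)^2=n(0)^2/4$.

We now impose the cutoff $y+y'<2Y$. The Wick part integrates to $Y\!\int Q\,d\tau$ as $Y\to\infty$. In the other part, put $2\sinh y=e^{\xi+\tau/2}$ and $2\sinh y'=e^{\xi-\tau/2}$. The integration over $\xi$ is elementary:

$$\int_{-\infty}^{Y}\frac{d\xi}{\sqrt{(1+4e^{-2\xi-\tau})(1+4e^{-2\xi+\tau})}}\simeq Y-\ln\!\left(2\cosh\tfrac\tau2\right).$$

Thus $\Phi(0,0)=-32\int Q(\tau)\ln[2\cosh(\tau/2)]\,d\tau$.

Substitute $x=\mathrm{sech}^2(\tau/2)$, and let $\omega(x)=\mathbf K(x)/\sqrt{x(1-x)}$. Denote by $N_0$, $N_1$ and $N_2$ the integrals of $\omega$, $\omega\ln x$ and $\omega\ln(1-x)$ over $(0,1)$. Then

$$f(0,0)=-4\ln2+2N_1/N_0 .$$

A standard contour argument fixes the ratio. The function $\omega(x)\ln x$ is analytic in the upper half-plane and decays faster than $1/|x|$. Its integral along the real axis therefore vanishes. There are three contributions:

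- The interval $(0,1)$ gives $N_1$.
- On $(1,\infty)$, put $x=1/x'$ and use $\mathbf K(x+i0)=\sqrt{x'}\,[\mathbf K(x')+i\mathbf K(1-x')]$. This gives $N_2-iN_1$.
- On $(-\infty,0)$, put $x=-x'/(1-x')$ and use $\mathbf K(x)=\sqrt{1-x'}\,\mathbf K(x')$. This gives $\pi N_0-i(N_1-N_2)$.

The imaginary part of the sum yields $N_2=2N_1$. The real part then yields $N_1=-\pi N_0/3$, which proves Eq. (24).
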